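# The Limits of Synthetic Data for High-Dimensional Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic data can stand in for a real sample if they have the same sampling distribution, since every estimator, test and confidence interval then behaves as it would on real data. We determine when this is possible in logistic regression without reproducing the real records. For $n\gtrsim p$ records with $p$ sub-gaussian covariates, there is an all-or-nothing transition at $n\asymp p^{3/2}$. If $n\ll p^{3/2}$, every synthesizer whose output is close in total variation to a real sample copies almost all real covariate vectors, up to sign and a vanishing angle. If $n\gg p^{3/2}$, we construct a synthesizer that preserves the sampling distribution and every posterior, and from whose output no real covariate vector can be even weakly recovered. It follows that below the threshold every asymptotically sufficient statistic reveals the records. In the linear regime $n/p\to\delta>0$, we also show that a release concealing a positive fraction of the records is worse than the real data by a constant amount of predictive log-loss, however it is generated or used.

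**Keywords:** synthetic data · asymptotic sufficiency · disclosure · phase transition · logistic regression

## 1 Introduction

Reliable inference is difficult when the number of covariates $p$ is comparable to the sample size $n$. In logistic regression, the maximum likelihood estimator is then biased or fails to exist (Sur and Candès, 2019). Data from another study can help substantially, but their owner may be unable to share individual records.

Synthetic data have been proposed for both difficulties. Rubin (1993) suggested releasing artificial records in place of confidential ones. Building on the catalytic priors of Huang et al. (2020), Li and Huang (2024) introduced the Synthetic-data Regularized Estimator (SRE), which adds a weighted synthetic likelihood to the observed one. Their asymptotic formulas show a large further gain when the added records are real data from a similar population. This leaves a basic question: can synthetic data deliver everything that the real data would, without being the real data?

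### 1.1 Synthetic data as a substitute for real data

We call a synthesizer *faithful* if its output is asymptotically distributed as a real sample, whatever the regression coefficients are. Returning the real data is faithful, so the issue is whether a faithful synthesizer can do anything else.

In the linear model with Gaussian covariates and errors, it can. Multiplying the data matrix on the left by a random orthogonal matrix preserves its law exactly and spreads each record over all rows (see Ting, Fienberg and Trottini, 2008). This works because the log-likelihood is quadratic.

Logistic regression behaves differently. At a displacement $v$ of the size of the estimation error, $\|v\|^2\asymp p/n$, each record contributes a cubic term proportional to $(X_i^\top v)^3$ to the log-likelihood. The sum of these terms has variance of order

$$\Lambda:=p^3/n^2 .$$

We show that $\Lambda$ decides the question. If $\Lambda\to0$, the records can be replaced entirely. If $\Lambda\to\infty$, a faithful synthesizer must reproduce the cubic term, and that term determines the records.

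### 1.2 Connections to existing approaches

**Approximate sufficiency.** Faithfulness is the requirement in Le Cam's (1964) comparison of experiments. Fisher (1925) proposed retaining derivatives of the log-likelihood to recover the information lost by an estimator, and Huggins, Adams and Broderick (2017) use polynomial summaries for generalized linear models. Awan and Cai (2020) construct efficient synthetic data in fixed dimension. Axelrod et al. (2024) ask how far a sample can be enlarged under the total variation criterion, with copying allowed. Our construction borrows from Barber and Janson (2022) the idea of resampling conditionally on a noisy, approximately sufficient statistic.

**Reconstruction and memorization.** Accurate answers to many queries can reveal a secret column of a database (Dinur and Nissim, 2003; Kasiviswanathan, Rudelson and Smith, 2013) or the membership of a known individual (Dwork et al., 2015). Brown et al. (2021) construct prediction tasks in which accurate learners must store much of their training data. Our result concerns a standard regression model, and whole covariate vectors are revealed to an observer who knows none of the records.

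**Tensor methods.** The scale $p^{3/2}$ is familiar from the decomposition of incoherent third-order tensors (Anandkumar, Ge and Janzamin, 2015), and Wang, Lee and Lei (2023) use tensor decomposition to recover data from network gradients. We use similar incoherence estimates, the score-matching identity of Hyvärinen (2005), and the higher-order score functions of Janzamin, Sedghi and Anandkumar (2014). The main new step shows that matching the *distribution* of the data forces a synthesizer to match their *realized* third-order tensor.

### 1.3 Contributions, organization, and notation

To our knowledge, the following results are the first to locate the dimension at which faithful synthesis requires disclosure in logistic regression.

1. For $p\lesssim n\ll p^{3/2}$, every faithful synthesizer copies almost all covariate vectors. No restriction is placed on its form, size or running time.
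2. For $n\gg p^{3/2}$, a synthesizer based on the SRE is faithful, preserves all posteriors, and reveals no covariate vector.
3. Below the threshold, any release that conceals a positive fraction of the records loses at least a constant multiple of $\Lambda$ nats about the coefficients. In the linear regime this produces a constant loss in prediction.

Section 2 gives the setting and the construction. Section 3 establishes the threshold, Section 4 treats general releases, and Section 5 discusses limitations. All proofs are in the appendix.

Limits are taken as $p\to\infty$, and $c,C$ denote positive constants that do not depend on $n$ or $p$. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $T[\cdot]$ for the contraction of a symmetric tensor $T$ with its arguments. The sub-gaussian norm is $\|\cdot\|_{\psi_2}$. We put $\cos(u,v)=u^\top v/(\|u\|\|v\|)$, with value zero if either vector vanishes. Total variation distance, Kullback–Leibler divergence and mutual information are denoted by $\mathrm{TV}$, $\mathrm{KL}$ and $I$.

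## 2 Faithful synthetic data in logistic regression

### 2.1 Model and regularity conditions

Let $\mathcal D=\{(X_i,Y_i)\}_{i=1}^n$ consist of independent records with law $P_\beta$, under which

$$Y\mid X\sim\mathrm{Bern}\big(\rho'(X^\top\beta)\big),\qquad \rho(t)=\log(1+e^t).$$

The law of $X\in\mathbb R^p$ is treated as known. The parameter space is $\Theta=\{\beta:\|\beta\|\le R\}$ for a fixed $R>0$. To describe typical coefficients, we fix $\kappa\in(0,R)$ and use the distribution $\Pi_\kappa=N(0,\kappa^2I_p/p)$, under which $\|\beta\|\to\kappa$.

**Condition 1** (Covariates). For a constant $K$:

- (C1) $\|X\|_{\psi_2}\le K$;
- (C2) $\mathbb E XX^\top\succeq I_p/K$;
- (C3) $n\,\mathbb P(\|X\|^2<p/K)\to0$.

The coordinates may be dependent or discrete. For example, when $\log n=o(p)$, the condition holds for any well-conditioned linear transformation of independent standardized sub-gaussian variables, with or without an intercept.

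### 2.2 Faithfulness and copying

A *synthesizer* is a Markov kernel, not depending on $\beta$, that maps $\mathcal D$ to a dataset $\mathcal D^*=\{(X_j^*,Y_j^*)\}_{j=1}^M$. It is *faithful* if

$$\sup_{\beta\in\Theta}\mathrm{TV}\big(\mathrm{Law}_\beta(\mathcal D^*),\,P_\beta^{M}\big)\to0 .\tag{1}$$

We measure copying by

$$\mathsf C(\mathcal D,\mathcal D^*)=\frac1n\sum_{i=1}^n\max_{j\le M}\,|\cos(X_i,X_j^*)| .$$

For two independent samples of polynomial size, $\mathsf C\to0$. In contrast, $\mathsf C\to1$ means that all but $o(n)$ real covariate vectors reappear in $\mathcal D^*$, up to sign and a vanishing angle. The sign cannot be removed, because $(X,Y)$ and $(-X,1-Y)$ have the same likelihood function.

### 2.3 Generation of faithful synthetic data

The following construction is intended for $\Lambda\to0$. Put $\omega=\Lambda^{-1/4}$. It requires an estimator satisfying

$$\|\widehat\beta-\beta\|^2=O_p(p/n)\quad\text{uniformly over }\Theta\tag{2}$$

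when computed from half of the records. Theorem 2 of Li and Huang (2024) gives (2) for the SRE with total synthetic weight $p$ and $n$ noninformative synthetic records, provided $p=o(n)$. Their appendix verifies the design condition of that theorem for i.i.d. sub-gaussian covariates. Any other estimator satisfying (2) may be used.

Given two blocks of records $A$ and $B$, we *refresh $A$ using $B$* as follows. Here $Z_0,Z_1\in\mathbb R^p$ and $Z_2\in\mathbb R^{p\times p}$ have independent standard normal entries.

1. *Fit a pilot.* Set $\tilde\beta=\widehat\beta(B)+\sqrt{\omega/n}\,Z_0$.
2. *Summarize the block.* Compute the noisy gradient and Hessian
$$G=\sum_{i\in A}\{\rho'(X_i^\top\tilde\beta)-Y_i\}X_i+\sqrt\omega\,Z_1,\qquad H=\sum_{i\in A}\rho''(X_i^\top\tilde\beta)X_iX_i^\top+\sqrt{\omega p}\,Z_2 .$$
3. *Resample.* Draw $A^*$ from the conditional law of $A$ given $(G,H)$, calculated with $\tilde\beta$ held fixed and treated as the true parameter.

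The synthesizer splits $\mathcal D$ into halves $A$ and $B$. It refreshes $A$ using $B$, then refreshes $B$ using $A^*$, and returns $\mathcal D^*=(A^*,B^*)$.

## 3 The threshold for faithful synthesis

### 3.1 Copying is unavoidable when $n\ll p^{3/2}$

**Theorem 1.** *Suppose Condition 1 holds, $\delta_0p\le n=o(p^{3/2})$ for a constant $\delta_0>0$, and $0\le n-M=o(p^2/n)$. If a synthesizer is faithful and $\beta\sim\Pi_\kappa$, then*

$$\mathsf C(\mathcal D,\mathcal D^*)\xrightarrow{\ \mathbb P\ }1 .$$

Requirement (1) concerns only the law of $\mathcal D^*$. It does not ask any statistic to take similar values on $\mathcal D$ and $\mathcal D^*$. Nevertheless, it forces the two sets of covariate vectors to be nearly the same.

When $n/p\to\delta$, the theorem allows $M=n-o(n)$. A faithful synthesizer that conceals a positive fraction of the records must therefore give up a positive fraction of the sample size.

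A possibly randomized statistic $W$ is asymptotically sufficient in Le Cam's sense if some Markov kernel turns it into a faithful sample of size $n$. Applying Theorem 1 to that sample gives the following.

**Corollary 1.** *Suppose Condition 1 holds, $\delta_0p\le n=o(p^{3/2})$, and $\beta\sim\Pi_\kappa$. From any asymptotically sufficient statistic alone, one can generate $\mathcal D^*$ with $\mathsf C(\mathcal D,\mathcal D^*)\to1$ in probability.*

### 3.2 Copying is avoidable when $n\gg p^{3/2}$

For a prior $\Pi$, let $\Pi_{\mathcal D}$ be the posterior. Let $\Pi_{\mathcal D^*}$ be the posterior obtained by treating $\mathcal D^*$ as real data.

**Theorem 2.** *Suppose Condition 1 holds, $n/p^{3/2}\to\infty$ and $\log n=o(p)$. The synthesizer of Section 2.3 has the following properties.*

1. *It is faithful, with $M=n$.*
2. *Uniformly over all priors $\Pi$ on $\Theta$, $\ \mathbb E\,\mathrm{TV}(\Pi_{\mathcal D},\Pi_{\mathcal D^*})\to0$ when $\beta\sim\Pi$.*
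3. *Let $u_1,\dots,u_L$ be any vectors computed from $(\mathcal D^*,\beta)$, with $\log L=o(p)$. Then $\max_{i,l}|\cos(X_i,u_l)|\to0$ in probability, uniformly over $\Theta$. In particular, $\mathsf C(\mathcal D,\mathcal D^*)\to0$.*

Thus the least amount of copying compatible with faithfulness falls from one to zero at $n\asymp p^{3/2}$. Above the threshold, an SRE that uses $\mathcal D^*$ as auxiliary data has asymptotically the same distribution as one that uses $\mathcal D$.

### 3.3 Brief road-map of the proof

Theorem 1 rests on two test statistics, each a function of a dataset and the true coefficients. By faithfulness, they must behave on $\mathcal D^*$ as they do on real data. Let $f$ be the difference between the two negative log-likelihoods, as a function of $\sqrt n\beta$.

**First step: a quadratic test.** A score-matching statistic shows that $\|\nabla f\|^2$ is at most $O_p(\sqrt p)+o_p(\Lambda)$. When $n\ll p^{5/4}$, an interpolation inequality then gives $\|\nabla^3f\|^2=o_p(\Lambda)$.

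**Second step: a cubic test.** For larger $n$, the first bound is too weak. We test the third-order score of the synthetic posterior against its own third-derivative tensor. The first step shows that changes in the gradient and Hessian cannot offset this test, so again $\|\nabla^3f\|^2=o_p(\Lambda)$.

**Third step: identification of the records.** When $n\ll p^{3/2}$, the tensors $X_i^{\otimes3}$ are almost orthogonal. Two weighted sums of such tensors can nearly agree only if almost all of their terms do.

## 4 The cost of concealment in the linear asymptotic regime

Synthetic data need not be faithful to be useful, since an analyst may reweight them, as the SRE does. We therefore consider an arbitrary *release* $W$, meaning any randomized function of $\mathcal D$. Examples include a weighted synthetic dataset of any size and a trained generative model. With $\beta\sim\Pi_\kappa$, the information lost by the release is $I(\beta;\mathcal D\mid W)$.

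**Theorem 3.** *Suppose Condition 1 holds, $\delta_0p\le n=o(p^{3/2})$, and $I(\beta;\mathcal D\mid W)=o(\Lambda)$. Let $\mathcal D'$ be drawn from the conditional law of $\mathcal D$ given $(W,\beta)$. Then $\mathsf C(\mathcal D,\mathcal D')\to1$ in probability.*

Here the observer knows the population but none of the records. Call a release *concealing* if, for some $\varepsilon>0$ and all large $p$, every dataset $\mathcal D'$ of $n$ records generated from $(W,\beta)$ satisfies $\mathbb E\,\mathsf C(\mathcal D,\mathcal D')\le1-\varepsilon$.

Consider an analyst who receives $W$ and has $k$ further records from $P_\beta$. This is the auxiliary-data setting of Li and Huang with equal source and target coefficients. Let $\mathcal R_k(W)$ be the smallest expected log-loss for predicting a new response, over all methods.

**Corollary 2.** *Suppose Condition 1 holds, $n/p\to\delta\in(0,\infty)$, and $W$ is concealing. There are $c>0$ and an integer $C$ such that, for all large $p$,*

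$$\frac1{Cp}\sum_{k=0}^{Cp-1}\big\{\mathcal R_k(W)-\mathcal R_k(\mathcal D)\big\}\ge c .$$

In the linear regime, therefore, no choice of generator, weight or estimator makes concealing synthetic data as useful as the real auxiliary data at all target sample sizes.

## 5 Discussion

In logistic regression, synthetic data can replace real data without disclosure when $p\ll n^{2/3}$, and cannot when $n^{2/3}\ll p\lesssim n$. The obstruction comes from the third derivative of $\rho$, which explains why it is absent in the Gaussian linear model.

Several questions remain open.

1. We do not treat the critical window $n\asymp p^{3/2}$ or the range $n\ll p$.
2. Theorem 1 concerns typical coefficients and the covariate vectors. It does not assert copying at every $\beta$, or copying of the responses.
3. The synthesizer in Theorem 2 uses the covariate law, and we do not give a polynomial-time algorithm for its resampling step.

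## Appendix A: Proofs

### A.1 Preliminaries and basic properties

Except in Section A.3, we assume $\delta_0p\le n=o(p^{3/2})$. Thus $h:=p/n$ is bounded and $\Lambda=nh^3\to\infty$. All derivatives of $\rho$ are bounded.

For a dataset with at most $n$ records, put $x_i=X_i/\sqrt n$ and $e_i=X_i/\|X_i\|$. Given $C_0$ and $\gamma$, call the dataset *regular* if

$$\sum_ix_ix_i^\top\preceq C_0I_p,\qquad h/C_0\le\|x_i\|^2\le C_0h\quad\text{for all }i,\tag{A.1}$$

$$\sum_i|u^\top e_i|^3\le\max_i|u^\top e_i|+\gamma\quad\text{for all unit vectors }u.\tag{A.2}$$

**Lemma A.1.** *There are a constant $C_0$ and a sequence $\gamma\to0$ such that a real sample of size at most $n$ is regular with probability tending to one.*

*Proof.* For a unit vector $u$ and a set $S$ of $k$ records, (C1) gives $\mathbb E\exp\{c\sum_{i\in S}(u^\top X_i)^2\}\le2^k$. Take a union bound over $k$, the at most $(en/k)^k$ sets, and a $1/2$-net of the sphere. With probability at least $1-ne^{-p}$,

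$$\sum_{i\in S}(u^\top X_i)^2\le C\{p+k\log(en/k)\}\quad\text{for all unit }u\text{ and all }|S|=k .$$

Together with (C3), this proves (A.1). It also shows that the $k$th largest value $g_k$ of $|u^\top e_i|$ satisfies $g_k^2\le C\{1/k+\log(en/k)/p\}$. With $k_0=\lceil p^{1/4}\rceil$, we obtain

$$\sum_{k>k_0}g_k^3\le C\big(k_0^{-1/2}+n/p^{3/2}\big)\to0 .$$

By (C1), (C3) and independence, $\max_{i\ne j}|e_i^\top e_j|\le C\sqrt{\log n/p}$ with probability tending to one. The Gram matrix of any $k_0$ of the $e_i$ then has operator norm $1+o(1)$. Hence $\sum_{k\le k_0}g_k^3\le g_1(1+o(1))$, uniformly in $u$. ∎

**Lemma A.2.** *Consider two regular datasets with directions $e_i$ and $e_j^*$, and put $m_i=\max_j|e_i^\top e_j^*|$. For real weights $w,w^*$ and $k\in\{3,4\}$,*

$$\Big\|\sum_iw_ie_i^{\otimes k}\Big\|^2\le(1+\gamma)\|w\|^2,$$

$$\Big\|\sum_iw_ie_i^{\otimes3}-\sum_jw_j^*e_j^{*\otimes3}\Big\|^2\ge\sum_iw_i^2(1-m_i)-2\gamma\big(\|w\|^2+\|w^*\|^2\big).$$

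*Proof.* Taking $u=e_i$ in (A.2) gives

$$\sum_{j\ne i}|e_i^\top e_j|^3\le\gamma.\tag{A.3}$$

So the Gram matrix of the tensors $e_i^{\otimes k}$ has eigenvalues in $[1-\gamma,1+\gamma]$, and likewise for $e_j^*$. This proves the first claim. By (A.2), twice the cross term in the second claim is at most

$$\sum_{i,j}(w_i^2+w_j^{*2})|e_i^\top e_j^*|^3\le\sum_iw_i^2(m_i+\gamma)+(1+\gamma)\|w^*\|^2 .$$

Subtract this from $(1-\gamma)(\|w\|^2+\|w^*\|^2)$. ∎

**Local posteriors.** Let $\beta\sim\Pi_\kappa$, $\theta=\sqrt n\beta$ and $s=\delta_0\kappa^2/2$. Write $\theta=\theta_0+\sqrt s\,Z$, where $Z$ is standard normal and $\theta_0\sim N(0,(n\kappa^2/p-s)I_p)$ is independent of $Z$. The vector $\theta_0$ is used only in the proofs. Given $(\theta_0,\mathcal D)$, the density of $\theta$ is $\pi=e^{-V}$, where

$$V(z)=\frac{\|z-\theta_0\|^2}{2s}+\sum_i\{\rho(x_i^\top z)-Y_ix_i^\top z\}+\text{const}.$$

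For a second dataset $\mathcal D^*$, define $\pi^*=e^{-V^*}$ by the same formula, and set $f=V^*-V$.

For a regular dataset, the following bounds hold everywhere:

$$s^{-1}I_p\preceq\nabla^2V\preceq CI_p,\qquad \|\nabla^3V\|^2+\|\nabla^4V\|^2\le C\Lambda,\tag{A.4}$$

$$\|\nabla^3V(z)-\nabla^3V(z')\|^2\le Ch^3\|z-z'\|^2,\tag{A.5}$$

$$\|\nabla^kV[A]\|\le C\|A\|\quad\text{for }k\in\{3,4\}\text{ and symmetric }A\text{ of order }k-1.\tag{A.6}$$

Indeed, $\nabla^kV=\sum_i\rho^{(k)}(x_i^\top z)x_i^{\otimes k}$ for $k\ge3$, so (A.4) and (A.5) follow from (A.1) and Lemma A.2. For (A.6), repeated use of (A.1) gives

$$\|\nabla^kV[A]\|^2\le C\sum_i\langle A,x_i^{\otimes(k-1)}\rangle^2\le C\sum_i\|A[x_i]\|^2\le C\|A\|^2 .$$

We use the following standard facts about a smooth density $\nu=e^{-U}$ with $cI_p\preceq\nabla^2U\preceq CI_p$ (Bakry, Gentil and Ledoux, 2014).

- The Poincaré inequality: $\mathrm{Var}_\nu\phi\le C\,\mathbb E_\nu\|\nabla\phi\|^2$.
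- Talagrand's inequality: $W_2^2(\nu',\nu)\le C\,\mathrm{KL}(\nu'\|\nu)$, where $W_2$ is the Wasserstein distance.
- Integration by parts: $\mathbb E_\nu\nabla U^\top\nabla\phi=\mathbb E_\nu\operatorname{tr}\nabla^2\phi$. In particular, $\mathbb E_\nu\|\nabla U\|^2\le Cp$.
- With $\mathcal A\phi=\operatorname{tr}\nabla^2\phi-\nabla U^\top\nabla\phi$,
$$\mathbb E_\nu\|\nabla\phi\|^2=-\mathrm{Cov}_\nu(\phi,\mathcal A\phi),\qquad \mathbb E_\nu(\mathcal A\phi)^2=\mathbb E_\nu\|\nabla^2\phi\|^2+\mathbb E_\nu\nabla\phi^\top\nabla^2U\,\nabla\phi.\tag{A.7}$$

All integrations by parts below are justified because the densities have Gaussian tails and $f$ has bounded derivatives.

For $\nu\propto\pi e^{-tf}$ with $0\le t\le1$, define

$$a_0(\nu)=\mathrm{Var}_\nu f,\qquad a_k(\nu)=\mathbb E_\nu\|\nabla^kf\|^2\quad(k\ge1).$$

**Lemma A.3.** *If both datasets are regular, then for $k=1,2,3$,*

$$a_k(\nu)\le C\Big\{a_{k-1}(\nu)+\sqrt{a_{k-1}(\nu)\Lambda}\Big\}.$$

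*Proof.* The potential of $\nu$ is $(1-t)V+tV^*$ up to a constant, so it satisfies the Hessian bounds in (A.4). Apply (A.7) to each entry of $\nabla^{k-1}f$, sum, and use the Cauchy–Schwarz inequality. This gives

$$a_k^2\le Ca_{k-1}(a_k+a_{k+1}).$$

Since $a_3,a_4\le C\Lambda$, the cases $k=2,3$ follow. The case $k=2$ implies $a_2\le C(a_1+\Lambda)$, which yields the case $k=1$. ∎

**Lemma A.4.** *Let $\mathcal D$ be the real sample. If $\mathcal D^*$ is regular with probability tending to one and $a_3(\pi)=o_p(\Lambda)$, then $\mathsf C(\mathcal D,\mathcal D^*)\to1$ in probability.*

*Proof.* Draw $\theta'$ from $\pi$ and put $\beta'=\theta'/\sqrt n$. Then $(\beta',\mathcal D)$ has the law of $(\beta,\mathcal D)$, and $\|\nabla^3f(\theta')\|^2=o_p(\Lambda)$ by Markov's inequality. Apply Lemma A.2 with $w_i=\rho'''(X_i^\top\beta')\|x_i\|^3$ and the corresponding $w_j^*$. By (A.1),

$$\frac1n\sum_i\rho'''(X_i^\top\beta')^2(1-m_i)\xrightarrow{\ \mathbb P\ }0 .$$

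Given regular covariates, $X_i^\top\beta'$ is a centered normal variable whose variance is bounded above and below. Since $\rho'''$ vanishes only at zero, the expected fraction of indices with $|\rho'''(X_i^\top\beta')|\le\tau$ tends to zero as $\tau\downarrow0$, uniformly in $p$. Hence $n^{-1}\sum_i(1-m_i)\to0$ in probability. ∎

### A.2 Proof of Theorem 1

Let $\mathcal D_M$ consist of the first $M$ real records. Since $\Pi_\kappa(\Theta)\to1$, faithfulness implies

$$\mathrm{TV}\big(\mathrm{Law}(\theta_0,\theta,\mathcal D^*),\ \mathrm{Law}(\theta_0,\theta,\mathcal D_M)\big)\to0.\tag{A.8}$$

Thus all three datasets are regular with probability tending to one, and we work on that event.

The synthesizer sees only $\mathcal D$. Therefore **the law of $\theta$ given $(\theta_0,\mathcal D,\mathcal D^*)$ is $\pi$**. Write $a_k=a_k(\pi)$. By Lemma A.4, it suffices to prove $a_3=o_p(\Lambda)$.

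**Step 1: the quadratic test.** Define

$$\mathcal H=\|\nabla V(\theta)\|^2-2\operatorname{tr}\nabla^2V(\theta),$$

and define $\mathcal H^*$ from $V^*$ in the same way.

First consider a real sample of size $m\in\{n,M\}$. Under its own posterior, $\|\nabla V\|^2-\operatorname{tr}\nabla^2V$ has mean zero. Its gradient is $2\nabla^2V\nabla V-\nabla^3V[I_p]$, so its variance is at most $Cp$ by the Poincaré inequality and (A.6). Moreover,

$$\operatorname{tr}\nabla^2V(\theta)=p/s+\sum_{i\le m}\rho''(X_i^\top\beta)\|x_i\|^2 .$$

Given $\beta$, the summands are i.i.d. with mean $b(\beta)\le Ch$ and variance at most $Ch^2$. Since $nh^2\le Cp$, the statistic for this sample equals $-p/s-m\,b(\beta)+O_p(\sqrt p)$. By (A.8), the same expansion holds for $\mathcal H^*$ with $m=M$. As $(n-M)h=o(\Lambda)$,

$$\mathcal H^*-\mathcal H=O_p(\sqrt p)+o(\Lambda).$$

On the other hand, integration by parts gives

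$$\mathbb E_\pi(\mathcal H^*-\mathcal H)=\mathbb E_\pi\big\{\|\nabla f\|^2+2\nabla V^\top\nabla f-2\operatorname{tr}\nabla^2f\big\}=a_1 .$$

Also $\mathbb E_\pi\|\nabla V^*\|^2\le C(p+a_1)$, so the Poincaré inequality gives $\mathrm{Var}_\pi(\mathcal H^*-\mathcal H)\le C(p+a_1)$. By Chebyshev's inequality, $\mathcal H^*-\mathcal H=a_1+O_p(\sqrt{p+a_1})$. Comparing the two expansions,

$$a_1=O_p(\sqrt p)+o_p(\Lambda).\tag{A.9}$$

By passing to subsequences, we may assume that either $\Lambda/\sqrt p\to\infty$ or $\Lambda=O(\sqrt p)$. In the first case $a_1=o_p(\Lambda)$, and Lemma A.3 completes the proof. From now on suppose $\Lambda=O(\sqrt p)$. Then $h\to0$, and (A.9) and Lemma A.3 give

$$a_1+a_2=O_p(\sqrt p).\tag{A.10}$$

**Step 2: construction of a test tensor.** Let $T_0=\nabla^3V(\theta_0)$ and $T_0^*=\nabla^3V^*(\theta_0)$. Since $\mathbb E\|\theta-\theta_0\|^2=sp$, (A.5) gives

$$\mathbb E_\pi\|\nabla^3f-(T_0^*-T_0)\|^2=O_p(h^3p)=o_p(\Lambda).\tag{A.11}$$

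Put $\lambda^2=\Lambda^{3/2}/p$, and regard $u\mapsto T_0^*[u]$ as a linear map from vectors to matrices. Let $Q$ project onto its right singular vectors with singular values above $\lambda$. By (A.4), $\operatorname{rank}Q\le Cp/\sqrt\Lambda$.

Let $T$ be obtained by applying $I_p-Q$ to all three indices of $T_0^*$. It is symmetric and depends only on $(\theta_0,\mathcal D^*)$. For all vectors $u$ and matrices $A$,

$$\|T[u]\|\le\lambda\|u\|,\qquad\|T[A]\|\le\lambda\|A\|,\qquad|T[u,u,u]|\le Ch^{3/2}\|u\|^3.\tag{A.12}$$

The first bound holds by construction, the second by duality, and the third by (A.1) and (A.2).

The projection changes $T_0^*$ very little. Write $T_0^*=\sum_jw_je_j^{*\otimes3}$ with $|w_j|\le Ch^{3/2}$. Projecting one index at a time,

$$\|T_0^*-T\|^2\le9\Big\|\sum_jw_j(Qe_j^*)\otimes e_j^*\otimes e_j^*\Big\|^2\le Ch^3\Big\{\sum_j\|Qe_j^*\|^2+\sum_i\sum_{j\ne i}|e_j^{*\top}Qe_i^*|\,(e_j^{*\top}e_i^*)^2\Big\}.$$

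By (A.1), the first sum is at most $Ch^{-1}\operatorname{rank}Q\le Cn/\sqrt\Lambda$. By Hölder's inequality, (A.2) and (A.3), the inner sum of the second term is at most $C\gamma^{2/3}$ for each $i$. Hence

$$\|T_0^*-T\|^2=o(\Lambda).\tag{A.13}$$

**Step 3: the cubic test.** Let $g=\nabla V^*$, and define

$$S=\frac{\langle T,\nabla^3\pi^*\rangle}{\pi^*}=-T[g,g,g]+3T[g,\nabla^2V^*]-\langle T,\nabla^3V^*\rangle,\qquad F=\frac{T[\nabla^2\pi^*]}{\pi^*}=T[gg^\top-\nabla^2V^*].$$

Since $\pi=e^f\pi^*$, integrating by parts $k$ times gives

$$\mathbb E_\pi\frac{\nabla^k\pi^*}{\pi^*}=(-1)^k\,\mathbb E_\pi\big(e^{-f}\nabla^ke^f\big).\tag{A.14}$$

Taking $k=3$,

$$\mathbb E_\pi S=-\mathbb E_\pi\big\{\langle T,\nabla^3f\rangle+3T[\nabla f,\nabla^2f]+T[\nabla f,\nabla f,\nabla f]\big\}.$$

By (A.10) and (A.12), the second term is at most $3\lambda\sqrt{a_1a_2}=O_p(\Lambda^{3/4})$ in absolute value. Since $\nabla f$ is $C$-Lipschitz, the Poincaré inequality gives $\mathbb E_\pi\|\nabla f\|^4\le a_1^2+Ca_1$. The third term is therefore $O_p(h^{3/2}p^{3/4})=O_p(\Lambda^{3/4})$. Using (A.11) and (A.13) for the first term, we obtain

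$$\mathbb E_\pi S=-\langle T_0^*,T_0^*-T_0\rangle+o_p(\Lambda).$$

We next bound the variance. Taking $k=2$ in (A.14),

$$\|\mathbb E_\pi F\|=\big\|\mathbb E_\pi T[\nabla^2f+\nabla f\nabla f^\top]\big\|\le\lambda(\sqrt{a_2}+a_1)=O_p(\Lambda^{3/4}).$$

Also $\mathbb E_\pi\|T[g]\|^2\le C\lambda^2(p+a_1)=O_p(\Lambda^{3/2})$ and $\|T\|^2\le C\Lambda$. Applying (A.6) to each matrix slice of $T$ shows that $\|\nabla F\|\le C(\|T[g]\|+\|T\|)$. The Poincaré inequality now gives $\mathbb E_\pi\|F\|^2=O_p(\Lambda^{3/2})$.

Direct differentiation gives

$$\nabla S=-3\nabla^2V^*F+3\nabla^3V^*\big[T[g]\big]-\nabla^4V^*[T].$$

By (A.4), (A.6) and the Poincaré inequality, $\mathrm{Var}_\pi S=O_p(\Lambda^{3/2})$. Consequently,

$$S(\theta)=-\langle T_0^*,T_0^*-T_0\rangle+o_p(\Lambda).\tag{A.15}$$

**Step 4: comparison with real data.** Repeat Step 3 with $\mathcal D_M$ in the roles of both datasets. Then $f=0$, so the statistic computed from $\mathcal D_M$ is $o_p(\Lambda)$. Since $S(\theta)$ is a function of $(\theta_0,\theta,\mathcal D^*)$ alone, (A.8) shows that $S(\theta)=o_p(\Lambda)$ as well. By (A.15),

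$$\|T_0^*-T_0\|^2=\|T_0\|^2-\|T_0^*\|^2+2\langle T_0^*,T_0^*-T_0\rangle=\|T_0\|^2-\|T_0^*\|^2+o_p(\Lambda).$$

After division by $\Lambda$, all terms are bounded on the regularity event. By Lemma A.2, deleting $n-M=o(n)$ records changes $\|T_0\|^2$ by $o(\Lambda)$. Together with (A.8), this shows that the expectations of $\|T_0\|^2/\Lambda$ and $\|T_0^*\|^2/\Lambda$ on that event differ by $o(1)$. Taking expectations yields $\|T_0^*-T_0\|^2=o_p(\Lambda)$. By (A.11), $a_3=o_p(\Lambda)$. ∎

### A.3 Proof of Theorem 2

Here $\Lambda\to0$ and $\omega\to\infty$. All bounds are uniform over $\Theta$.

**Step 1: one refresh is almost reversible.** Let $A$ and $B$ be independent real half-samples. Condition on $(B,\tilde\beta)$ and put $v=\beta-\tilde\beta$. By (2), $\|v\|^2=O_p(\omega p/n)=o_p(1)$.

Let $\mathbb P_b$ denote the law of $(A,Z_1,Z_2)$ when the parameter is $b$. Define a probability measure $\mathbb Q$ by

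$$\frac{d\mathbb Q}{d\mathbb P_{\tilde\beta}}\propto\exp\big(-v^\top G-\tfrac12v^\top Hv\big).$$

This density depends only on $(G,H)$. Hence the resampling step uses the correct conditional law under $\mathbb Q$, and $(A,A^*)$ is exchangeable under $\mathbb Q$.

The measure $\mathbb Q$ is also a product measure. It shifts $Z_1$ by $-\sqrt\omega\,v$ and $Z_2$ by $-\tfrac12\sqrt{\omega p}\,vv^\top$. Each record has density proportional to $e^r$ with respect to $P_\beta$, where, with $\eta=X^\top\tilde\beta$ and $t=X^\top v$,

$$r=\rho(\eta+t)-\rho(\eta)-\rho'(\eta)t-\tfrac12\rho''(\eta)t^2 .$$

We have $|r|\le|t|^3$ and $r\le|t|$. For $\|v\|\le1$, the divergence contributed by one record is therefore

$$\log\mathbb Ee^r-\mathbb Er\le\mathbb E(e^r-1-r)\le\mathbb E\big(t^6e^{|t|}\big)\le C\|v\|^6,$$

by (C1). Summing over the independent components,

$$\mathrm{KL}(\mathbb P_\beta\|\mathbb Q)\le Cn\|v\|^6+\omega\|v\|^2+\omega p\|v\|^4=O_p\big(\omega^3\Lambda+\omega^2p/n\big)=O_p\big(\Lambda^{1/4}+p^{-1/2}\big).$$

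Apply Pinsker's inequality and average over $(B,\tilde\beta)$. The laws of $(A,A^*,B)$ and $(A^*,A,B)$ are then within some $\varepsilon_p\to0$ in total variation.

**Step 2: proof of parts 1 and 2.** Let $K_1$ and $K_2$ be the two refresh kernels, acting on whole datasets. Let $d_0,d_1,d_2$ denote the initial, intermediate and final datasets. Applying Step 1 to each kernel shows that

$$P_\beta^n(d_0)K_1(d_0,d_1)K_2(d_1,d_2)\qquad\text{and}\qquad P_\beta^n(d_2)K_2(d_2,d_1)K_1(d_1,d_0)$$

are within $2\varepsilon_p$ in total variation. The marginals of $d_2$ give part 1.

Now draw $\beta\sim\Pi$. The conditional law of $\beta$ given the three datasets is $\Pi_{d_0}$ under the first joint law and $\Pi_{d_2}$ under the second. The expected total variation distance between conditional laws is at most twice the distance between the joint laws. This gives part 2, with the bound $4\varepsilon_p$.

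**Step 3: proof of part 3.** By (2), Condition 1 and $\log n=o(p)$, the event

$$\mathcal E=\big\{n\|\widehat\beta(B)-\beta\|^2\le\sqrt\omega\,p,\quad p/K\le\|X_i\|^2\le Cp\ \text{ for all }i\big\}$$

has probability tending to one.

Fix $i$. Define a comparison procedure that centers the first pilot at $\beta$ and omits record $i$ from the sums defining $G$ and $H$. All other steps, including the resampling kernels, are unchanged. The output of this procedure is independent of $X_i$.

Given $\mathcal D$ and $\widehat\beta(B)$, the two procedures differ only by shifts in the means of three Gaussian variables. On $\mathcal E$, their likelihood ratio therefore has second moment at most

$$\exp\Big\{\frac{n\|\widehat\beta(B)-\beta\|^2}{\omega}+\frac{\|X_i\|^2}{\omega}+\frac{\|X_i\|^4}{\omega p}\Big\}\le e^{Cp/\sqrt\omega}.$$

Normalize $u_l$ to have unit length. Under the comparison procedure, (C1) bounds the probability of $|u_l^\top X_i|>\varepsilon\sqrt{p/K}$ by $2e^{-c\varepsilon^2p}$. By the Cauchy–Schwarz inequality, the actual procedure satisfies

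$$\mathbb P\big(\mathcal E,\ |\cos(X_i,u_l)|>\varepsilon\big)\le2\exp\big(Cp/\sqrt\omega-c\varepsilon^2p/2\big).$$

A union bound over the $nL=e^{o(p)}$ pairs completes the proof. ∎

### A.4 Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3.* The dataset $\mathcal D'$ has the law of a real sample, so both datasets are regular with probability tending to one. Define $\pi^*$ and $f$ from $\mathcal D'$, and let $\nu$ be the law of $\theta$ given $(\theta_0,W,\mathcal D,\mathcal D')$. Since $\mathcal D'$ is independent of $(\theta_0,\mathcal D)$ given $(W,\beta)$,

$$\mathbb E\,\mathrm{KL}(\nu\|\pi)=I(\beta;\mathcal D'\mid\theta_0,W,\mathcal D)\le I(\beta,\theta_0,\mathcal D;\mathcal D'\mid W)=I(\beta;\mathcal D\mid W).$$

The same bound holds for $\pi^*$ by symmetry. Hence $d:=\mathrm{KL}(\nu\|\pi)+\mathrm{KL}(\nu\|\pi^*)=o_p(\Lambda)$.

Put $\varphi(t)=\log\mathbb E_\pi e^{-tf}$ and $\nu_t\propto\pi e^{-tf}$. For $0\le t\le1$, the Gibbs variational formula gives

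$$-\varphi(t)=\min_{\nu'}\big\{(1-t)\mathrm{KL}(\nu'\|\pi)+t\,\mathrm{KL}(\nu'\|\pi^*)\big\}\in[0,d],$$

and the minimum is attained at $\nu_t$. By the mean value theorem, some $t\in(0,1/2)$ satisfies

$$a_0(\nu_t)=\varphi''(t)=16\{\varphi(0)-2\varphi(1/4)+\varphi(1/2)\}\le32d .$$

For this $t$ we also have $\mathrm{KL}(\nu_t\|\pi)\le2d$. Lemma A.3 gives $a_1(\nu_t)=o_p(\Lambda)$. Since $\nabla f$ is $C$-Lipschitz, Talagrand's inequality gives

$$a_1(\pi)\le2a_1(\nu_t)+CW_2^2(\nu_t,\pi)=o_p(\Lambda).$$

Lemmas A.3 and A.4 complete the proof. ∎

*Proof of Corollary 2.* Here $\Lambda\asymp p$. Applying Theorem 3 along subsequences shows that $I(\beta;\mathcal D\mid W)\ge c_1p$ for some $c_1>0$ and all large $p$.

Let $\mathcal F_N$ consist of $N$ further records. Optimal log-loss is a conditional entropy, so the chain rule gives

$$I(\beta;\mathcal D\mid W)=\sum_{k=0}^{N-1}\{\mathcal R_k(W)-\mathcal R_k(\mathcal D)\}+I(\beta;\mathcal D\mid W,\mathcal F_N).$$

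The information in a conditionally i.i.d. sample is concave in its size. Since $W$ is generated from $\mathcal D$, the last term is at most

$$I(\beta;\mathcal D\mid\mathcal F_N)\le\frac nN\,I(\beta;\mathcal F_N).$$

Given $\mathcal F_N$, the negative log-posterior has Hessian at most $J=p\kappa^{-2}I_p+\frac14\sum_{i\in\mathcal F_N}X_iX_i^\top$. The posterior density is therefore bounded by $\det(J/2\pi)^{1/2}$, which bounds its entropy from below. By Jensen's inequality,

$$I(\beta;\mathcal F_N)\le\frac p2\log(1+C_1N/p)$$

for a constant $C_1$. Choose $N=Cp$, with the integer $C$ so large that the last term in the chain rule is at most $c_1p/2$. The claim follows with $c=c_1/(2C)$. ∎
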